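\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\mathrm{d}}

\title{Monotone Persuasion via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolotilin, Li, and Zapechelnyuk characterize optimal monotone signals for a discrete state with an s-shaped objective and for a continuous state with an m-shaped objective. I prove both theorems in full from one observation. If the sender does not gain by revealing the states in a pool, then, on one side of the pool, the objective can be replaced by a concave function: its minimum with the tangent at the mean of the pool. By Jensen's inequality, the pool should absorb all states on that side. The proof uses no result from the persuasion literature, and its main step holds for every prior.
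\end{abstract}

\section{Introduction}

In linear persuasion, the sender's payoff depends only on the posterior mean of the state. When all signals are available, the problem is a linear program, and optimality can be verified by duality (\citealt{Kolotilin} and \citealt{DM}). The solution may, however, randomize or pool states that are not adjacent (\citealt{KMS} and \citealt{ABSY}). \emph{Monotone persuasion} rules this out by confining the sender to partitions of the state space into intervals.

\citet{KLZ}, henceforth KLZ, prove two theorems about this problem.\footnote{KLZ report that early versions appeared in working papers that became \citet{KL} and \citet{KMZ}. I know of no later proof of either theorem. \citet{CLTT} and \citet{BCC} ask a different question, namely how much of the sender's value can be lost by using interval partitions.} If the state is discrete and the objective is s-shaped, the sender pools an upper tail and reveals the other states. If the state is continuous and the objective is m-shaped, the sender pools each of two tails and reveals the states between them. Both theorems also locate the cutoffs.

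KLZ treat the two cases by different arguments. In the first, they apply Fourier--Motzkin elimination to two systems of four inequalities in six unknowns, and then estimate integrals of the second derivative of the objective. In the second, they start from the solution of the s-shaped problem in \citet{KMZ} and go through the possible arrangements of pooling and separating intervals. They exclude the last arrangement by a first-order condition and a quasiconcavity argument, and finish with a result of \citet{Kolotilin}.

This paper obtains the form of the optimal signal in both cases from one application of Jensen's inequality. Take a pool of an optimal signal and draw the tangent to the objective at its mean. Since revealing the pool does not pay, the objective is weakly below this tangent at some other point of the pool. On a suitable side, the minimum of the objective and the tangent is then concave, and it equals the objective at every signal realization. So the pool must extend to the end of the state space. It does not matter how the signal treats the other states, or whether the prior has atoms.

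Several ingredients are not new. From KLZ, I take the plan of finding the form of the signal before its cutoffs, the idea of comparing a split of a pool with a merger, and the single-peakedness argument for the discrete cutoff. The convex majorant used for Part 1 of Theorem \ref{t:two} is the verification device of \citet{Kolotilin} and \citet{DM}. The contribution is the concave minorant, which replaces both the elimination and the classification of arrangements. All of these ingredients are proved below.

\section{Model}

The \emph{state} $\omega\in[0,1]$ has prior distribution function $F$. It is \emph{discrete} if $F$ has finite support and \emph{continuous} if $F$ has a strictly positive density. The \emph{objective} $V:[0,1]\to\mathbb R$ is continuously differentiable.\footnote{KLZ assume two continuous derivatives. The second is not needed here.} Its tangent at $m$ is
\[
T_m(x)=V(m)+V'(m)(x-m).
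\]
Throughout, there are $0\le\omega_L<\omega_R\le1$ such that $V$ is strictly convex on $[\omega_L,\omega_R]$ and strictly concave on each of $[0,\omega_L]$ and $[\omega_R,1]$. The objective is \emph{s-shaped} if $0=\omega_L<\omega_R<1$ and \emph{m-shaped} if $0<\omega_L<\omega_R<1$.

A \emph{monotone signal} partitions $[0,1]$ into convex cells and announces the cell of the state. Label each cell of positive probability by its conditional mean, and each other cell by one of its points. Let $\mu=\mu(\omega)$ be the label of the cell of $\omega$. Then $\mu(\omega)$ lies in that cell, $\mu$ is (weakly) increasing, and $\E[\omega|\mu]=\mu$. Conversely, an increasing function with $\E[\omega|\mu]=\mu$ is almost surely the labeling of its own level sets. Signals that agree almost surely are identified. A monotone signal is \emph{optimal} if it maximizes the \emph{value} $\E[V(\mu)]$ among monotone signals. An \emph{optimal unrestricted signal} maximizes the value among all signals, with $\mu$ standing for the posterior mean.

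A \emph{pool} is a cell of positive probability on which the state is not almost surely constant. Thus, a pool has points on both sides of its mean, and almost every state outside the pools is revealed. A pool is \emph{upper} if the states above it have probability zero, and \emph{lower} if the states below it have probability zero.

\section{Arbitrary State}

The form of an optimal signal does not depend on the prior.

\begin{proposition}\label{p:tails}
For every prior, an optimal monotone signal exists. Every pool of an optimal monotone signal is upper or lower. If $V$ is s-shaped, every such pool is upper.
\end{proposition}

To see the idea, consider a pool whose mean $m$ is in the convex region. Near $m$, the objective is above $T_m$. If this were so throughout the pool, revealing its states would be better. So $V$ falls back to $T_m$ at some point $x$ of the pool, say $x>m$. Beyond $x$, it is concave and stays below $T_m$. Hence $\min\{V,T_m\}$ is concave on $[m,1]$, and differs there from $V$ only between $m$ and $x$. The signal has no realization between $m$ and $x$, because both points are in the same cell. So the sender gains by merging the pool with all higher states, just as with a concave objective.

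\section{Discrete State and S-Shaped Objective}

Let the support of $F$ be $\omega_1<\dots<\omega_N$, with $N\ge2$. For $\omega^*$ in the support and $q^*\in[0,1]$, \emph{upper censorship with $(\omega^*,q^*)$} reveals the states below $\omega^*$, reveals $\omega^*$ with probability $q^*$, and otherwise sends a single message, whose posterior mean is denoted by $m^*$. It is \emph{deterministic}, and hence monotone, if $q^*\in\{0,1\}$. The first-order condition for the cutoff is
\begin{equation}\label{e:cens}
T_{m^*}(\omega^*)\ge V(\omega^*),\quad\text{with equality unless $(\omega^*,q^*)=(\omega_1,0)$.}
\end{equation}

\begin{theorem}[KLZ]\label{t:one}
Let the state be discrete and $V$ be s-shaped. Every optimal monotone signal is deterministic upper censorship. Suppose further that upper censorship with $(\omega^*,q^*)$ is an optimal unrestricted signal, or that it satisfies \eqref{e:cens} with $\omega^*<\omega_N$. Then $(\omega^*,0)$ and $(\omega^*,1)$ are the only candidates for an optimal monotone signal.
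\end{theorem}

In KLZ, the pair $(\omega^*,q^*)$ both describes the optimal unrestricted signal and satisfies \eqref{e:cens}. Theorem \ref{t:one} allows either description.\footnote{At $\omega^*=\omega_N$, we have $m^*=\omega^*$, so \eqref{e:cens} is an identity and carries no information.}

The first assertion is a special case of Proposition \ref{p:tails}. For the second, the marginal gain from revealing a state $x$ at the bottom of a pool with mean $m$ is $V(x)-T_m(x)$. Revealing more raises both $x$ and $m$, and a comparison of two tangents shows that the gain, once nonpositive, is negative from then on. So the value is single-peaked, and the best deterministic cutoff is next to the peak.

\section{Continuous State and M-Shaped Objective}

\emph{Interval disclosure} with cutoffs $0\le\omega_L^*\le\omega_R^*\le1$ pools $[0,\omega_L^*)$, pools $(\omega_R^*,1]$, and reveals the remaining states. Let $m_L^*$ and $m_R^*$ be the means of the two pools. The signal is a \emph{cutoff rule} if both cutoffs equal some $\omega^*$, and \emph{no disclosure} if, in addition, $\omega^*\in\{0,1\}$. The first-order conditions for two distinct interior cutoffs are
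\begin{equation}\label{e:two}
T_{m_L^*}(\omega_L^*)=V(\omega_L^*)\quad\text{and}\quad T_{m_R^*}(\omega_R^*)=V(\omega_R^*).
\end{equation}
For a cutoff rule with $\omega^*\in(0,1)$, the first-order condition is
\begin{equation}\label{e:one}
T_{m_L^*}(\omega^*)=T_{m_R^*}(\omega^*),
\end{equation}
and the rule is strictly better than no disclosure iff
\begin{equation}\label{e:beats}
F(\omega^*)V(m_L^*)+(1-F(\omega^*))V(m_R^*)>V(\E[\omega]).
\end{equation}

\begin{theorem}[KLZ]\label{t:two}
Let the state be continuous and $V$ be m-shaped. Every optimal monotone signal is interval disclosure, and the following hold.
\begin{enumerate}
\item If some cutoffs $\omega_L<\omega_L^*<\omega_R^*<\omega_R$ satisfy \eqref{e:two}, then they define the unique optimal monotone signal.
\item If there are no such cutoffs and some $\omega^*\in(0,1)$ satisfies \eqref{e:beats}, then every optimal monotone signal is a cutoff rule whose cutoff is in $(0,1)$ and satisfies \eqref{e:one} and \eqref{e:beats}.
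\item In the remaining case, no disclosure is optimal.
\end{enumerate}
In Parts 1 and 2, optimal signals have $0<m_L^*<\omega_L$ and $\omega_R<m_R^*<1$.
\end{theorem}

Again, the first assertion is a special case of Proposition \ref{p:tails}. In Part 1, the two tangents and the middle piece of $V$ form a convex majorant of $V$, which certifies optimality. Parts 2 and 3 follow from first-order conditions. The bounds on the means in Part 2 come from the same merger as Proposition \ref{p:tails}: if either bound failed, the sender would gain by merging the two pools.

\section{Conclusion}

A convex majorant of the objective is the usual way to show that a signal is optimal. A concave minorant shows that a pool should be enlarged, and enlarging a pool respects monotonicity. This explains both theorems of KLZ. It also gives the form of optimal monotone signals in cases that those theorems leave out, such as a discrete state with an m-shaped objective, or a prior with both atoms and a density.

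\appendix
\section{Proofs}

The standing assumptions are preserved by the reflection $\omega\mapsto1-\omega$. So each of the two lemmas below has a \emph{mirror image}, in which left and right are exchanged.

\subsection{Proof of Proposition \ref{p:tails}}

\begin{lemma}\label{l:merge}
Let $P$ be a pool of an optimal monotone signal $\mu$, with mean $m\ge\omega_L$. If $V(x)\le T_m(x)$ for some $x\in P$ with $x>m$, then $P$ is upper.
\end{lemma}

\begin{proof}
Strict convexity on $[\omega_L,\omega_R]$ forces $x>\omega_R$. Let $U=\min\{V,T_m\}$. Then
\[
\text{$U$ is concave on $[m,1]$,\quad and\quad $U=V$ on $\{m\}\cup[x,1]$.}
\]
Indeed, if $m\ge\omega_R$, then $U=V$ on $[m,1]$. If $m<\omega_R$, then $V>T_m$ on $(m,\omega_R+\varepsilon]$ for some $\varepsilon>0$. So $U$ is affine on $[m,\omega_R+\varepsilon]$ and is a minimum of concave functions on the overlapping interval $[\omega_R,1]$, which makes it concave on $[m,1]$. Also, $V-T_m$ is concave on $[\omega_R,1]$, positive at $\omega_R$, and nonpositive at $x$, so it is nonpositive on $[x,1]$.

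Suppose that $P$ is not upper, and let $A$ be the union of $P$ and all higher cells. Given $A$, the realization $\mu$ equals $m$ with a probability in $(0,1)$, and otherwise exceeds $x$. Since $U$ is strictly concave on $[x,1]$, it is not affine between $m$ and any point above $x$. So Jensen's inequality is strict:
\[
\E[V(\mu)|A]=\E[U(\mu)|A]<U(\E[\omega|A])\le V(\E[\omega|A]).
\]
Thus, making $A$ a single cell raises the value, a contradiction.
\end{proof}

Let $P$ be a pool of an optimal signal, with mean $m$. There is $x\in P\setminus\{m\}$ with $V(x)\le T_m(x)$. Otherwise, $\E[V(\omega)|P]>\E[T_m(\omega)|P]=V(m)$, and revealing the states in $P$ would raise the value. By concavity, if $m>\omega_R$, any point of $P$ above $m$ can serve as $x$, and if $m<\omega_L$, any point of $P$ below $m$ can. So we may assume that
\[
x>m\ge\omega_L\quad\text{or}\quad x<m\le\omega_R.
\]
In the first case, $P$ is upper by Lemma \ref{l:merge}. In the second, it is lower by the mirror image. The second case cannot occur if $V$ is s-shaped, as $V$ is then strictly convex on $[0,\omega_R]$.

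For existence, take monotone signals $\mu_k$ whose values tend to the supremum. By Helly's selection theorem, a subsequence of these uniformly bounded increasing functions converges pointwise to an increasing function $\mu$. For each continuous $g$, the identity $\E[(\omega-\mu_k)g(\mu_k)]=0$ passes to the limit by bounded convergence. So $\E[\omega|\mu]=\mu$, and $\mu$ is a monotone signal. By bounded convergence again, its value is the supremum. \qed

\subsection{Proof of Theorem \ref{t:one}}

The first assertion follows from Proposition \ref{p:tails}. To locate the cutoffs, here and in Theorem \ref{t:two}, we need a comparison of tangents and a derivative. The comparison is a variant of Claim 1 in KLZ, with a direct proof.

\begin{lemma}\label{l:tangent}
Let $\omega_L\le x<m$ and $V(x)\le T_m(x)$. Then $m>\omega_R$, and $V(y)<T_n(y)$ for all $y\ge x$ and $n\ge m$ such that $y\ne n$ and $(y,n)\ne(x,m)$.
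\end{lemma}

\begin{proof}
Strict convexity on $[\omega_L,\omega_R]$ forces $m>\omega_R$. If $n>m$, then $T_n$ is above $T_m$ at $m$ and has a smaller slope, so $T_n(x)>T_m(x)\ge V(x)$. This settles $y=x$. Strict concavity settles $y\ge\omega_R$. Finally, if $x<y<\omega_R$, then $V-T_n$ is convex on $[x,\omega_R]$, nonpositive at $x$, and negative at $\omega_R$, so it is negative at $y$.
\end{proof}

Let $Q$ be the quantile function of $F$. For $t\in[0,1)$, the mean of the quantiles above $t$, and the gain from pooling rather than revealing them, are
\[
m_R(t)=\frac1{1-t}\int_t^1Q(u)\,\df u\quad\text{and}\quad W_R(t)=(1-t)V(m_R(t))-\int_t^1V(Q(u))\,\df u.
\]
Both are continuous. Wherever $Q$ is continuous, $(1-t)m_R'(t)=m_R(t)-Q(t)$, and so
\begin{equation}\label{e:WR}
W_R'(t)=V(Q(t))-T_{m_R(t)}(Q(t)).
\end{equation}

Let $t_0=0$ and $t_j=F(\omega_j)$. For $j<N$, upper censorship with $(\omega_j,q)$ corresponds to $t=(1-q)t_{j-1}+qt_j$ and has value $\E[V(\omega)]+W_R(t)$. For $j=N$, it is full disclosure and corresponds to $t=t_{N-1}$. The deterministic signals correspond to $t_0,\dots,t_{N-1}$, and \eqref{e:WR} holds off these points.

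On $(0,t_{N-1})$, the function $Q$ is increasing, $m_R$ is strictly increasing, and $Q<m_R$. By Lemma \ref{l:tangent}, once $W_R'$ is nonpositive, it is negative from then on. So, on $[0,t_{N-1}]$, the function $W_R$ strictly increases up to some $t^*$ and strictly decreases after it. Among the points $t_j$, only the nearest on each side of $t^*$ can be optimal, and only $t^*$ itself if it is one of them.

It remains to check that the point $\hat t$ corresponding to $(\omega^*,q^*)$ is $t^*$. This is immediate for an optimal unrestricted signal. Suppose instead that \eqref{e:cens} holds with $\omega^*<\omega_N$, so $\omega^*<m^*$. For $t>\hat t$, we have $Q(t)\ge\omega^*$ and $m_R(t)>m^*$, so $W_R'(t)<0$ by Lemma \ref{l:tangent}. For $t<\hat t$, we have $Q(t)\le\omega^*$ and $m_R(t)<m^*$. Then $W_R'(t)>0$, since otherwise Lemma \ref{l:tangent} would make \eqref{e:cens} strict although $\hat t>0$. Thus, $\hat t=t^*$. \qed

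\subsection{Proof of Theorem \ref{t:two}}

By Proposition \ref{p:tails}, optimal monotone signals exist and are interval disclosure. Fix any one of them, and call its cutoffs $a\le b$. Note that the mean of any pool is in $(0,1)$.

\medskip
\noindent\emph{Part 1.} Let $p$ equal $T_{m_L^*}$ on $[0,\omega_L^*]$, $V$ on $[\omega_L^*,\omega_R^*]$, and $T_{m_R^*}$ on $[\omega_R^*,1]$. The pieces meet by \eqref{e:two}. Lemma \ref{l:tangent}, with $x=\omega_R^*$ and $n=m=m_R^*$, and its mirror image show that $m_R^*>\omega_R$ and $m_L^*<\omega_L$. They also show that $p>V$ outside $[\omega_L^*,\omega_R^*]$, except at $m_L^*$ and $m_R^*$, where $p=V$. At each junction, $p$ touches the differentiable function $V$ from above, so its slope does not fall. Hence $p$ is convex, and every signal $\mu$ satisfies
\[
\E[V(\mu)]\le\E[p(\mu)]\le\E[p(\omega)].
\]
Both inequalities bind for the cutoffs $\omega_L^*$ and $\omega_R^*$, which are therefore optimal. So both also bind for $a$ and $b$. Equality in the second requires $p$ to be affine on each pool, so $[a,b]\supset[\omega_L^*,\omega_R^*]$. Equality in the first requires $p=V$ almost everywhere on $[a,b]$, so $[a,b]=[\omega_L^*,\omega_R^*]$.

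\medskip
\noindent\emph{Parts 2 and 3.} Let $m_L(t)$ be the mean of the quantiles below $t$, and $W_L(t)$ the gain from pooling them. Since $Q=F^{-1}$ is continuous, \eqref{e:WR} holds on all of $(0,1)$, and likewise
\begin{equation}\label{e:WL}
W_L'(t)=T_{m_L(t)}(Q(t))-V(Q(t)).
\end{equation}
Interval disclosure with cutoffs at quantiles $0<s\le t<1$ has value $\E[V(\omega)]+W_L(s)+W_R(t)$.

Suppose that $a<b$. Then $[a,b]\subset[\omega_L,\omega_R]$, since pooling a revealed interval on which $V$ is strictly concave raises the value. So both cutoffs are interior, and $W_L'(F(a))=W_R'(F(b))=0$. That is, $a$ and $b$ satisfy \eqref{e:two}. By strict concavity, \eqref{e:two} excludes $a=\omega_L$ and $b=\omega_R$, so the hypothesis of Part 1 holds.

Outside Part 1, therefore, $a=b$. If no cutoff satisfies \eqref{e:beats}, then no disclosure does at least as well as this cutoff rule, which proves Part 3. Otherwise, no disclosure is suboptimal, so $\omega^*=a=b$ is in $(0,1)$ and satisfies \eqref{e:beats}. At $t=F(\omega^*)$, moving both cutoffs together gives $W_L'(t)+W_R'(t)=0$, and lowering only the left one gives $W_L'(t)\ge0$. By \eqref{e:WR} and \eqref{e:WL},
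\[
T_{m_L^*}(\omega^*)=T_{m_R^*}(\omega^*)\ge V(\omega^*),
\]
which includes \eqref{e:one}. The point $\omega^*$ has probability zero and may be assigned to either pool. The pool $[0,\omega^*]$ is not upper, so Lemma \ref{l:merge} with $x=\omega^*$ gives $m_L^*<\omega_L$. The mirror image gives $m_R^*>\omega_R$. \qed

\end{document}
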